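\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\CC{\mathcal{C}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sdim}{s-dim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\numberwithin{equation}{section}

\title{Parametrizability of attractors at the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the metric continua that are $\frac1s$-H\"older images of the unit interval by a packing condition on components of balls. It follows that every connected attractor of a finite iterated function system of similarity dimension $s$ is such an image. For infinite systems with a H\"older skeleton we show that the critical exponent is attained up to a logarithmic factor, and we find the exact range of admissible powers of the logarithm.
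\end{abstract}

\maketitle

\section{Introduction}

An \emph{iterated function system} (IFS) is a finite family $\mathcal F=\{\phi_i\}$ of contractions of a complete metric space. Its \emph{attractor} is the unique nonempty compact set $K$ with $K=\bigcup_i\phi_i(K)$ \cite{Hutchinson}. An \emph{infinite iterated function system} (IIFS) is a sequence $\mathcal F=\{\phi_i\}_{i\in\N}$ of contractions of a compact metric space $X$ \cite{MU}. Its attractor is
\[K=\bigcup_{(i_n)\in\N^\N}\bigcap_{n=1}^\infty\phi_{i_1}\circ\dots\circ\phi_{i_n}(X),\]
which satisfies the same identity but need not be compact. In both cases we assume that $L_i=\Lip(\phi_i)\in(0,1)$, and the \emph{similarity dimension} is
\[\sdim(\mathcal F)=\inf\{t\geq0:\psi_{\mathcal F}(t)\le1\},\qquad\text{where}\quad\psi_{\mathcal F}(t)=\sum_iL_i^t.\]
A system in $\R^n$ has the \emph{open set condition} (OSC) if the sets $\phi_i(U)$ are pairwise disjoint subsets of $U$ for some nonempty open set $U$.

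We call a set a \emph{$\frac1s$-H\"older curve} if it is the image of $[0,1]$ under a $\frac1s$-H\"older map. By a theorem of Hata \cite{Hata}, a connected IFS attractor is a continuous image of $[0,1]$. Badger and Vellis \cite{BV} proved that it is a $\frac1\alpha$-H\"older curve whenever $\alpha>\sdim(\mathcal F)$, and asked whether $\alpha=\sdim(\mathcal F)$ is always possible. This endpoint was known for similarities of $\R^n$ with the OSC, by work of Remes \cite{Remes}. In \cite{BV} it is also reached for self-similar sets of positive Hausdorff measure in the similarity dimension, for systems without branching, and for Bedford--McMullen carpets.

Shaw and Vellis \cite{SV} showed that connectedness is not enough for infinite systems, and found a substitute. Call a continuous map $\gamma:[0,1]\to K$ a \emph{skeleton} if its image meets every $\phi_i(K)$. By \cite[Theorem 1.2]{SV}, a compact IIFS attractor with a $\frac1s$-H\"older skeleton is a $\frac1\alpha$-H\"older curve for all $\alpha>\max\{s,\sdim(\mathcal F)\}$. They too asked about the endpoint.

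The two questions have opposite answers. For finite systems the endpoint is always attained.

\begin{theorem}\label{thm:finite}
If the attractor of an IFS $\mathcal F$ on a complete metric space is connected and is not a point, then it is a $\frac1s$-H\"older curve with $s=\sdim(\mathcal F)$.
\end{theorem}

For infinite systems we measure the loss by the inequality
\begin{equation}\label{eq:mod}
d(f(t),f(t'))^\alpha\le H|t-t'|\left(\log\frac{e}{|t-t'|}\right)^{\beta}\qquad\text{for distinct }t,t'\in[0,1],
\end{equation}
where $H$ is some finite constant.

\begin{theorem}\label{thm:example}
For every $\alpha\in(1,2)$ there is an IIFS of similarities on $[0,1]^2$, with the OSC and of similarity dimension $\alpha$, whose attractor $K$ is compact and has a line segment as a skeleton, but for which no surjection $f:[0,1]\to K$ satisfies \eqref{eq:mod} with $\beta=1$. In particular, $K$ is not a $\frac1\alpha$-H\"older curve.
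\end{theorem}

Every larger power of the logarithm suffices. When $\psi_{\mathcal F}(\alpha)=1$, the \emph{natural measure} $\nu$ is the distribution of the point of $K$ coded by a sequence of independent letters, where the letter $i$ has probability $L_i^\alpha$.

\begin{theorem}\label{thm:infinite}
Suppose that the attractor $K$ of an IIFS $\mathcal F$ is compact and has a $\frac1s$-H\"older skeleton $\gamma$, where $s\ge1$. Let $\alpha=\max\{s,\sdim(\mathcal F)\}<\infty$.
\begin{enumerate}
\item For every $\beta>1$, some surjection $f:[0,1]\to K$ satisfies \eqref{eq:mod}.
\item If $\psi_{\mathcal F}(\alpha)<1$, then $K$ is a $\frac1\alpha$-H\"older curve.
\item If $\psi_{\mathcal F}(\alpha)=1$ and there is $c>0$ such that $\nu(\CC(y,r))\ge cr^\alpha$ for all $y\in\gamma([0,1])$ and $0<r\le\diam K$, then $K$ is a $\frac1\alpha$-H\"older curve.
\end{enumerate}
\end{theorem}

Here $\CC(x,r)$ is the connected component containing $x$ of the closed ball $\{y\in K:d(x,y)\le r\}$. Part (1) strengthens \cite[Theorem 1.2(2)]{SV} under the same hypotheses, and Theorem \ref{thm:example} shows that its range of $\beta$ is optimal. Part (2) is implicit in the proof in \cite{SV} and is included for completeness. For similarities with the OSC and $\psi_{\mathcal F}(\alpha)=1$, Proposition \ref{prop:osc} gives a condition that is both necessary and sufficient for the endpoint.

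All of these results come from a theorem about arbitrary continua. Let $K$ be a metric continuum with more than one point and let $s\ge1$. We define three quantities, with $\inf\emptyset=\infty$.
\begin{itemize}
\item $P_s(K)$ is the supremum of $\sum_ir_i^s$ over all \emph{packings}, that is, finite families of pairwise disjoint sets $\CC(x_i,r_i)$ with $0<r_i\le\diam K$.
\item $M_s(K)$ is the infimum of $\mu(K)$ over Borel measures $\mu$ such that $\mu(\CC(x,r))\ge r^s$ for all $x\in K$ and $0<r\le\diam K$.
\item $H_s(K)$ is the infimum of all $H$ for which some surjection $f:[0,1]\to K$ satisfies $d(f(t),f(t'))^s\le H|t-t'|$ for all $t,t'$.
\end{itemize}

\begin{theorem}\label{thm:main}
For each $s\ge1$ there is a constant $C(s)$ such that every metric continuum $K$ with more than one point satisfies
\[P_s(K)\le M_s(K)\le H_s(K)\le C(s)P_s(K).\]
In particular, $K$ is a $\frac1s$-H\"older curve if and only if $P_s(K)<\infty$.
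\end{theorem}

This is an analogue for all exponents of Wa\.zewski's characterization of Lipschitz curves by finite length; see \cite{AO}. No doubling or flatness is assumed. It implies, for instance, that an Ahlfors $s$-regular continuum of bounded turning is a $\frac1s$-H\"older curve, since there $\CC(x,r)$ contains a ball of radius comparable to $r$. Components cannot be replaced by balls, because for $s>1$ there are Ahlfors $s$-regular curves that lie in no $\frac1s$-H\"older curve \cite[\S9.2]{BNV}.

Sufficient conditions for a set to be, or to lie in, a H\"older curve were given in \cite{BNV,BZ,BMNS}; see also \cite{BK} for H\"older images of subsets of the line. The covering criteria in \cite{BZ,BMNS}, like the general constructions in \cite{BV,SV}, require a sum over all scales to converge, and this fails at the critical exponent. We instead visit each point of a fine net at most six times, and choose the order of the visits so that the same time serves all scales.

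Chousionis and Urba\'nski \cite{CU} recently used the theorem of Shaw and Vellis to parametrize the closure of the limit set $J_n$ of the $n$-dimensional continued fraction system. They obtained every exponent below $1/\dim_H J_n$ and left the endpoint undecided. Theorem \ref{thm:main} settles this case as well.

\begin{corollary}\label{cor:cf}
For every $n\ge2$, the set $\overline{J_n}$ is a $\frac1h$-H\"older curve with $h=\dim_HJ_n$.
\end{corollary}

Section \ref{sec:continua} contains the proof of Theorem \ref{thm:main}, and Section \ref{sec:attractors} those of Theorems \ref{thm:finite} and \ref{thm:infinite}. Theorem \ref{thm:example} and Corollary \ref{cor:cf} are proved in Section \ref{sec:examples}.

\subsection{Notation}
For an alphabet $A$, let $A^n$ be the set of words of length $n$ and let $A^*$ be the set of all finite words, including the empty one. For $w=i_1\cdots i_n$ put $\phi_w=\phi_{i_1}\circ\dots\circ\phi_{i_n}$ and $L_w=L_{i_1}\cdots L_{i_n}$. The empty word corresponds to the identity map and the number $1$. The push-forward of a measure $\mu$ by $f$ is $f_\#\mu$, and the cardinality of a finite set $E$ is $|E|$. The symbols $\lesssim$ and $\simeq$ denote inequality and equality up to multiplicative constants, which may depend on the parameters in the subscript.

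\section{Parametrizations of continua}\label{sec:continua}

This section proves Theorem \ref{thm:main}. The inequality $P_s(K)\le M_s(K)$ is immediate. Suppose next that $\gamma:[0,1]\to K$ satisfies $d(\gamma(t),\gamma(t'))^s\le H|t-t'|$ with $H>0$, and let $\lambda$ be the push-forward of Lebesgue measure by $\gamma$. An interval of length at most $r^s/H$ that contains $t$ is mapped into $\CC(\gamma(t),r)$. Hence
\begin{equation}\label{eq:curve}
\lambda(\CC(y,r))\ge\min\{1,r^s/H\}\qquad\text{for all }y\in\gamma([0,1])\text{ and }r>0.
\end{equation}
If $\gamma$ is onto, then $H\ge(\diam K)^s$, and the measure $H\lambda$ shows that $M_s(K)\le H$. Thus $M_s(K)\le H_s(K)$.

For the remaining inequality we work with graphs. In \S\ref{sec:span} and \S\ref{sec:tour}, $G$ is a finite connected graph with vertex set $V$, and $d$ is a metric on $V$ in which adjacent vertices are at distance at most $1$. Diameters refer to $d$, which need not be the path metric. A subset of $V$ is \emph{connected} if it induces a connected subgraph.

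A \emph{mass} is a function $m:2^V\to[0,\infty)$ with $m(\{v\})\ge1$ for all $v$ and $m(E\cup F)\ge m(E)+m(F)$ for disjoint $E,F$. Masses are monotone. An additive mass is called a \emph{weight}. A mass is \emph{$s$-thick on $G$} if, for each $v\in V$ and $1\le r\le\diam V$, there is a connected set $E\ni v$ with
\[\diam E\le r\qquad\text{and}\qquad m(E)\ge r^s.\]

\subsection{Spanning trees}\label{sec:span}
We first reduce to the case of a weight on a tree. The next lemma is a local form of the ball growing argument for network decompositions; compare \cite{LS,Pap}. In it, $B(x,t)$ is the closed ball for the path metric.

\begin{lemma}\label{lem:carve}
Let $\ell\in\N$, and consider a finite graph in which every ball $B(x,2\ell^2)$ has fewer than $2^\ell$ vertices. Its vertices can be partitioned into groups, and the groups colored with $\ell$ colors, so that each group lies in a ball of radius $\ell$ and no edge joins distinct groups of the same color.
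\end{lemma}

\begin{proof}
Let $U_0$ be the set of all vertices. In round $i=1,\dots,\ell$, start with $U=U_{i-1}$ and repeat the following until $U$ is empty. Choose $x\in U$. Since $|B(x,\ell)|<2^\ell$, there is $j\in\{0,\dots,\ell-1\}$ with
\[|B(x,j+1)\cap U|\le2|B(x,j)\cap U|.\]
Make $B(x,j)\cap U$ a group of color $i$, and delete the piece $B(x,j+1)\cap U$ from $U$. At the end of the round, let $U_i$ be the set of vertices not yet in a group.

No edge joins two groups of the same round. The pieces of round $i$ partition $U_{i-1}$, any two vertices of a piece are at path distance at most $2\ell$, and at most half of each piece lies in $U_i$. Hence
\[|U_i\cap B(y,t)|\le\tfrac12|U_{i-1}\cap B(y,t+2\ell)|\]
for all $y$ and $t\ge0$. Therefore $|U_\ell\cap\{y\}|\le2^{-\ell}|B(y,2\ell^2)|<1$ for all $y$, so $U_\ell$ is empty.
\end{proof}

In the next proof, overlapping connected sets are made disjoint one color at a time. This device is used for connected clustering in \cite{DEL}.

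\begin{lemma}\label{lem:span}
If a mass $m$ is $s$-thick on $G$, then there are a spanning tree $T$ of $G$ and a weight $\omega$ that is $s$-thick on $T$, with $\omega(V)\lesssim_sm(V)$.
\end{lemma}

\begin{proof}
If $\diam V<1$, take any spanning tree and the counting measure. Otherwise, fix $\ell=\ell(s)\in\N$ such that $R=52\ell^2$ satisfies $R^s\le2^\ell$, and let $N$ be the largest integer with $R^N\le\diam V$. We construct partitions $\mathscr Q_0,\dots,\mathscr Q_N$ of $V$ into connected sets, each partition refining the next, such that
\begin{equation}\label{eq:cubes}
\diam Q\le R^{n+1}\quad\text{and}\quad m(Q)\ge R^{ns}\qquad\text{for all }Q\in\mathscr Q_n.
\end{equation}

Let $\mathscr Q_0$ consist of the singletons. Suppose that $1\le n\le N$ and that $\mathscr Q_{n-1}$ is given. Call its members \emph{cells} and put $r=R^n$. Each cell has diameter at most $r$ and mass at least $2^{-\ell}r^s$. Choose a maximal disjoint family of connected unions of cells, each of diameter at most $Rr/2$ and mass at least $r^s$. Call these sets \emph{seeds}, and let $Z_0$ be their union. A cell outside $Z_0$ is \emph{free}. By maximality and superadditivity,
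\begin{enumerate}
\item[$(*)$] a connected union of free cells of diameter at most $Rr/2$ consists of fewer than $2^\ell$ cells.
\end{enumerate}

Let $Q$ be a free cell. Thickness gives a connected set $E$ that meets $Q$, with $\diam E\le r$ and $m(E)\ge r^s$. The union $E'$ of the cells that meet $E$ is connected and has diameter at most $3r$, so it meets $Z_0$ by maximality. Let $E_Q$ be the component of $E'\setminus Z_0$ containing $Q$. It is a connected union of free cells, it has diameter at most $3r$, and an edge joins it to $Z_0$.

Form an auxiliary graph on the free cells by joining $Q$ and $Q'$ when $E_Q\cup E_{Q'}$ is connected. As $Q$ ranges over a ball of integer radius $t\ge1$ in this graph, the union of the sets $E_Q$ is connected and has diameter at most
\[3r(2t+1)+2t\le12tr.\]
For $t=2\ell^2$ this is at most $Rr/2$, so by $(*)$ Lemma \ref{lem:carve} applies. Let $Y_i$ be the union of the sets $E_Q$ over the free cells $Q$ of color $i$. Distinct groups of one color contribute disjoint and nonadjacent sets. Thus every component of $Y_i$ has diameter at most $12\ell r$.

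Put $Z_i=Z_{i-1}\cup Y_i$ for $i=1,\dots,\ell$, so that $Z_\ell=V$. Each vertex of $Y_i$ is joined to $Z_0$ by a path in $Y_i\cup Z_0$, so each component of $Y_i\setminus Z_{i-1}$ is adjacent to $Z_{i-1}$. We now enlarge the seeds in $\ell$ steps. Before step $i$ they partition $Z_{i-1}$. In step $i$ we simultaneously add each component of $Y_i\setminus Z_{i-1}$ to one of these sets to which it is adjacent. The sets remain connected unions of cells, and each step increases their diameters by at most $2(12\ell r+1)\le26\ell r$. The final sets have diameter at most $Rr/2+26\ell^2r=Rr$ and mass at least $r^s$. They form $\mathscr Q_n$.

Set $\mathscr Q_{N+1}=\{V\}$. By adding edges level by level, we obtain a spanning tree $T$ in which every member of every $\mathscr Q_n$ is connected. Give $V$ the weight $R^{2s}m(V)$. Then, going down the levels, divide the weight of each set among its parts in proportion to their masses. By superadditivity, the resulting weight satisfies $\omega(Q)\ge R^{2s}m(Q)$ for every member $Q$ of every partition.

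Let $v\in V$ and $1\le r\le\diam V$. If $r<R$, then $\omega(\{v\})\ge r^s$. Otherwise $R^{n+1}\le r<R^{n+2}$ for some $0\le n<N$. By \eqref{eq:cubes}, the member of $\mathscr Q_n$ containing $v$ has diameter at most $r$ and weight at least $r^s$.
\end{proof}

\subsection{Tours of weighted trees}\label{sec:tour}
A path that is traversed several times has to share its branches among the traversals, so that each traversal is slowed down. The idea of sharing branches appears in the method of Remes \cite{Remes,BV}. We do the sharing by means of a coloring theorem of Asinowski et al.\ \cite{ACC}, whose short proof is the first paragraph of the proof below.

\begin{lemma}\label{lem:color}
Let $Y$ be a finite linearly ordered set and let $g:Y\to[0,\infty)$. There is a coloring $\chi:Y\to\{1,\dots,6\}$ such that every interval $I\subset Y$ has a subset $I'$ with $|I\setminus I'|\le15$ and
\[\sum_{q\in I'}g(q)\le16\sum_{q\in I,\ \chi(q)=a}g(q)\qquad\text{for }a=1,\dots,6.\]
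\end{lemma}

\begin{proof}
Insert the points of $Y$ one at a time, in nonincreasing order of $g$. We maintain a partial coloring of the inserted points with two properties, both referring to the order of $Y$: any $16$ consecutive inserted points include all colors, and two points of the same color have at least $5$ inserted points between them. Inserting an uncolored point preserves the second property. If the first now fails for a color $a$, then exactly one maximal run of points without that color has reached length $16$. The middle six points of this run have no repeated color and do not have color $a$, so one of them is uncolored. Give it color $a$. It has between $5$ and $10$ points of the run on either side, so both properties hold for $a$. Do this for each color. After the last insertion, color the remaining points arbitrarily.

Let $g_1\ge g_2\ge\cdots$ be the values of $g$ on $I$ in order of insertion. If $16l\le|I|$, then the first $16l$ of these points were at one time consecutive, so at least $l$ of them have color $a$. Hence the sum of $g$ over the points of $I$ of color $a$ is at least $\sum_{l\ge1}g_{16l}\ge\frac1{16}\sum_{j\ge16}g_j$. Let $I'$ consist of the points with index $j\ge16$.
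\end{proof}

A \emph{list} is a finite sequence of vertices. Given a weight $\omega$, the weight $\|W\|$ of a list $W$ is the sum of the weights of its entries, counted with multiplicity.

\begin{proposition}\label{prop:tour}
Let $\omega$ be a weight that is $s$-thick on a tree $T$ with vertex set $V$. There is a list $(v_1,\dots,v_N)$ in which every vertex occurs between one and six times, such that $d(v_i,v_{i+1})\le2$ for $i<N$ and
\[d(v_i,v_j)^s\lesssim_s\|(v_i,\dots,v_j)\|\qquad\text{for all }i\le j.\]
\end{proposition}

We will split $T$ into paths and traverse each path four times. Branches that are large compared with their distance from the start of the path are toured in full only during the second traversal. To slow down the other traversals, each large branch also supplies a truncated tour, which accounts for the fifth and sixth visits.

\begin{proof}
Fix a root $o$. Let $T_p$ consist of a vertex $p$ and its descendants, and put $h(p)=\max_{v\in T_p}d(p,v)$. We define certain vertices, called \emph{tops}, starting with $o$. Given a top $p$, choose a descending path $S_p=\{x_0,\dots,x_n\}$ with $x_0=p$ and $d(p,x_n)=h(p)$. Each child $q\notin S_p$ of a vertex $x_i$ is again a top. We call it a \emph{tooth} of $p$ with \emph{base} $x_i$, and we set
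\[u(q)=\diam\{x_0,\dots,x_i\}.\]
The paths $S_p$ partition $V$. A tooth $q$ is \emph{short} if $h(q)\le u(q)/2$, and \emph{long} otherwise. For a long tooth $q$, let $S_q'$ be the longest initial part of $S_q$ of diameter at most $u(q)/2$. Since $S_q'\ne S_q$,
\begin{equation}\label{eq:trunc}
u(q)/2-1<\diam S_q'\le u(q)/2.
\end{equation}

We construct a list $W(p)$ for every top $p$, and a second list $W'(p)$ when $p$ is a long tooth. For a tooth $q$ write
\[F(q)=\begin{cases}W(q)&\text{if $q$ is short,}\\W'(q)&\text{if $q$ is long.}\end{cases}\]
The construction is by induction on $|T_p|$. Order the teeth of $p$ by the position of their bases on $S_p$, breaking ties arbitrarily. Let $\chi$ be the coloring from Lemma \ref{lem:color} for $g(q)=\|F(q)\|$.

We form a \emph{block} $B_a(x)$ for each $a\in\{1,2,3,4\}$ and $x\in S_p$. If $p$ is a long tooth, we also form one for each $a\in\{5,6\}$ and $x\in S_p'$. The block $B_a(x)$ consists of the entry $x$ followed, in any order, by the lists placed in it. For a tooth $q$ of $p$ with base $x$, lists are placed as follows.
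\begin{itemize}
\item If $u(q)\ge2$ and the block $B_{\chi(q)}(x)$ exists, place $F(q)$ in it. Otherwise place $F(q)$ in $B_2(x)$.
\item If $q$ is long, place $W(q)$ in $B_2(x)$.
\end{itemize}
\emph{Pass $a$} of $p$ is the concatenation of the blocks $B_a(x)$, with $x$ moving away from $p$ if $a$ is odd and toward $p$ if $a$ is even. Let $W(p)$ be the concatenation of passes $1,2,3,4$, and let $W'(p)$ be that of passes $5,6$.

Put $D_0=8^{s+3}$ and $\kappa=16D_0$. We claim that the following hold for every top $p$.
\begin{enumerate}
\item[(P1)] Each list of $p$ has its entries in $T_p$, begins and ends with $p$, and has consecutive entries at distance at most $2$.
\item[(P2)] Each vertex of $T_p$ occurs between one and six times in the one or two lists of $p$ taken together. In particular, $\|F(p)\|\ge\omega(T_p)$ if $p$ is a short tooth.
\item[(P3)] If $p$ is a tooth with $u(p)\ge2$, then all entries of $F(p)$ are within distance $2u(p)$ of $p$.
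\item[(P4)] If $J$ is a subpath of the path covered by pass $a$ of $p$, then
\[\diam J\le\kappa\Big(\sum_{x\in J}\|B_a(x)\|\Big)^{1/s}.\]
\item[(P5)] If an initial or final segment of $W(p)$ or $W'(p)$ has weight $\Sigma$ and contains an entry $y$, then $d(p,y)\le8\kappa\Sigma^{1/s}$.
\end{enumerate}
Assume that they hold for the teeth of $p$.

Teeth with base $p$ have $u=0$, so $B_a(p)=(p)$ for $a\ne2$. Each block $B_a(x)$ begins with $x$, and each list placed in it begins and ends with a child of $x$. This gives (P1). Every list of every tooth is placed exactly once, and every vertex of $S_p$ heads four or six blocks. This gives (P2).

Property (P3) is clear if $p$ is short. If $p$ is long, an entry of $W'(p)$ lies in $S_p'$ or in a list $F(q)$, where $q$ has its base in $S_p'$ and $2\le u(q)\le u(p)/2$. Its distance from $p$ is therefore at most $u(p)/2+1+u(p)\le2u(p)$.

To prove (P4), write $J=\{x_i,\dots,x_j\}$ with $i\le j$, and put $D=\diam J$ and $\Sigma=\sum_{x\in J}\|B_a(x)\|$. Since $\Sigma\ge1$, we may assume that $D>D_0$. Let $l$ be the least index with $\diam\{x_i,\dots,x_l\}\ge D/2$, and let $J'=\{x_l,\dots,x_j\}$. Then
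\[\diam J'\ge D/2-1\ge D/3.\]
The teeth with base in $J'$ form an interval $I$, and each of them has $u(q)\ge D/2\ge2$. So if $q\in I$ and $\chi(q)=a$, then $F(q)$ is placed in a block $B_a(x)$ with $x\in J'$. With $I'$ as in Lemma \ref{lem:color}, we get
\begin{equation}\label{eq:share}
\omega(J')+\sum_{q\in I'}\|F(q)\|\le16\Sigma.
\end{equation}

\emph{Case 1.} Suppose that $I'$ contains at least $16\cdot8^s$ long teeth. For each such tooth $q$, \eqref{eq:trunc} gives $\diam S_q'\ge D/4-1\ge D/8$. By (P4) for pass $5$ of $q$, we have $\|F(q)\|\ge(D/(8\kappa))^s$. Now \eqref{eq:share} gives $\Sigma\ge(D/\kappa)^s$.

\emph{Case 2.} Suppose that $I'$ contains fewer than $16\cdot8^s$ long teeth. Let $Z$ consist of their bases, the bases of the teeth in $I\setminus I'$, and the two ends of $J'$. Then
\[|Z|+1\le16\cdot8^s+18\le19\cdot8^s\le D_0/24.\]
Put $r=D/D_0$, so that $1<r\le\diam V$. Choose $y,y'\in J'$ with $d(y,y')\ge D/3$. The numbers $d(y,z)$, $z\in Z$, miss some open subinterval of $[0,D/3]$ of length $8r$. As $d(y,\cdot)$ changes by at most $1$ along an edge, there is $x\in J'$ for which $d(y,x)$ is within $1$ of the midpoint of that interval. Thus $\dist(x,Z)\ge4r-1>r$.

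Thickness gives a connected set $E\ni x$ with $\diam E\le r$ and $\omega(E)\ge r^s$. This set avoids $Z$. Since $T$ is a tree, $E$ lies in the union of $J'$ and the sets $T_q$ with $q\in I'$ short. By (P2) and \eqref{eq:share}, $r^s\le16\Sigma$, and so $D\le\kappa\Sigma^{1/s}$. This proves (P4).

For (P5), suppose first that the entry $y$ belongs to pass $2$ or $3$. Then the segment contains all of pass $1$ or all of pass $4$, and
\[d(p,y)\le h(p)\le\diam S_p\le\kappa\Sigma^{1/s}.\]
Otherwise $y$ belongs to a block $B_a(x_i)$ with $a\in\{1,4,5,6\}$. If $i=0$, then $y=p$. If $i\ge1$, the segment contains the blocks at $x_0,\dots,x_{i-1}$ of the first or the last pass of the list. By (P4),
\[u:=\diam\{x_0,\dots,x_i\}\le\kappa\Sigma^{1/s}+1\le2\kappa\Sigma^{1/s}.\]
Either $y=x_i$, or $y$ is an entry of $F(q)$ for a tooth $q$ with base $x_i$ and $u(q)=u\ge2$. In both cases $d(p,y)\le4u$, using (P3) in the second. This completes the induction.

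Let $(v_1,\dots,v_N)=W(o)$. By (P1) and (P2), only the last assertion of the proposition remains. Fix $i<j$ and put $\Sigma=\|(v_i,\dots,v_j)\|\ge1$. The lists $W(p)$ and $W'(p)$ occupy nested or disjoint intervals of positions in $W(o)$. Take the smallest one that contains both $i$ and $j$, and suppose that these positions lie in its blocks $B_a(x)$ and $B_{a'}(x')$.

Either $v_i=x$, or position $i$ lies in a list placed in $B_a(x)$. By minimality such a list ends before position $j$, so (P5) applies to its final segment starting at $i$. Hence $d(v_i,x)\le8\kappa\Sigma^{1/s}+1$. The same bound holds for $d(v_j,x')$, by using an initial segment. The blocks strictly between $B_a(x)$ and $B_{a'}(x')$ form at most four runs, each within one pass, and each run starts at the vertex where the previous one ends. By (P4), $d(x,x')\le4\kappa\Sigma^{1/s}+2$. Altogether $d(v_i,v_j)\le24\kappa\Sigma^{1/s}$.
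\end{proof}

\subsection{From tours to curves}
It remains to discretize $K$ and pass to a limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\diam K=1$ and $P=P_s(K)<\infty$. Fix $\delta\in(0,1)$ and a maximal disjoint family $\{\CC(v,\delta):v\in V\}$. Then $|V|\le\delta^{-s}P$. Every set $\CC(x,\delta)$ meets a member of this family, so the closed sets $X_v=\CC(v,3\delta)$ cover $K$.

Let $G$ be the graph on $V$ in which distinct $v,v'$ are adjacent when $X_v\cap X_{v'}\ne\emptyset$. In the metric $d'=d/(6\delta)$, adjacent vertices are at distance at most $1$. For $Y\subset K$ put $V(Y)=\{v:X_v\cap Y\ne\emptyset\}$. The cover is finite and closed, so $V(Y)$ is connected in $G$ whenever $Y$ is connected. In particular $G$ is connected.

For $E\subset V$ define
\[m(E)=2^s|E|+\delta^{-s}\sup\sum_ir_i^s,\]
where the supremum is over all packings, possibly empty, with $V(\CC(x_i,r_i))\subset E$ for all $i$. If $V(Y)$ and $V(Y')$ are disjoint, then so are $Y$ and $Y'$. Therefore $m$ is a mass, and $m(V)\le(2^s+1)\delta^{-s}P$.

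This mass is $s$-thick on $G$ for the metric $d'$. Indeed, for $r\le2$ the set $\{v\}$ will do. For $2<r\le1/(6\delta)$, the connected set $V(\CC(v,\delta r))$ contains $v$, has $d'$-diameter at most $r/3+1\le r$, and has mass at least $r^s$.

Lemma \ref{lem:span} and Proposition \ref{prop:tour} give a list $(v_1,\dots,v_N)$ of total weight $\Omega\lesssim_s\delta^{-s}P$. Partition $[0,1]$ into consecutive intervals of lengths $\omega(\{v_k\})/\Omega$, and let $f_\delta=v_k$ on the $k$-th interval. The entries whose intervals lie strictly between those of $t$ and $t'$ have total weight at most $\Omega|t-t'|$. Consecutive entries are at $d$-distance at most $12\delta$. Hence, with $C$ depending only on $s$,
\begin{equation}\label{eq:approx}
d(f_\delta(t),f_\delta(t'))\le24\delta+C(P|t-t'|)^{1/s}.
\end{equation}
Since $K$ is compact, there is a sequence $\delta\to0$ along which $f_\delta$ converges at every rational point. By \eqref{eq:approx} it converges uniformly to a map $f:[0,1]\to K$ with $d(f(t),f(t'))^s\le C^sP|t-t'|$. The image of $f_\delta$ is $3\delta$-dense in $K$. So the image of $f$ is dense and compact, and $f$ is onto.
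\end{proof}

\subsection{Logarithmic moduli of continuity}
For $\alpha\ge1$ and $\beta\ge0$, put $\Phi(0)=0$ and
\[\Phi(r)=r^\alpha(\log(e/r))^{-\beta},\qquad0<r\le1.\]
Since $\alpha\le r\Phi'(r)/\Phi(r)\le\alpha+\beta$, we have
\begin{equation}\label{eq:Phi}
\theta^{\alpha+\beta}\Phi(r)\le\Phi(\theta r)\le\theta^\alpha\Phi(r)\qquad\text{for }\theta,r\in(0,1].
\end{equation}

\begin{corollary}\label{cor:gauge}
For a metric continuum $K$ of diameter $1$, the following are equivalent.
\begin{enumerate}
\item Some surjection $f:[0,1]\to K$ satisfies \eqref{eq:mod}.
\item Some finite Borel measure satisfies $\mu(\CC(x,r))\ge\Phi(r)$ for all $x\in K$ and $0<r\le1$.
\item The sums $\sum_i\Phi(r_i)$ over all packings of $K$ are bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $s=\alpha+\beta$ and $g=\Phi^{1/s}$. By \eqref{eq:Phi}, $g$ is an increasing homeomorphism of $[0,1]$ and $g(r)/r$ is nonincreasing. Hence $g\circ d$ is a metric with the same topology as $d$, and its balls of radius $g(r)$ are the $d$-balls of radius $r$. By Theorem \ref{thm:main} for this metric, (2) and (3) are each equivalent to the existence of a surjection with $\Phi(d(f(t),f(t')))\le H|t-t'|$ for some $H$. By \eqref{eq:Phi}, this is equivalent to $d(f(t),f(t'))\le H'\Phi^{-1}(|t-t'|)$ for some $H'$. Finally, $r^s\le\Phi(r)\le r^\alpha$ gives
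\[\Phi^{-1}(t)^\alpha=t\big(\log(e/\Phi^{-1}(t))\big)^\beta\simeq_{\alpha,\beta}t(\log(e/t))^\beta.\qedhere\]
\end{proof}

\section{Parametrizations of IFS and IIFS attractors}\label{sec:attractors}

In this section $\mathcal F$ is a finite or infinite system with $\psi_{\mathcal F}(\alpha)\le1$. By monotone convergence, this holds for every finite $\alpha\ge\sdim(\mathcal F)$. Its attractor $K$ is compact, and we may assume that $K$ is not a point and that $\diam K=1$.

We record some simple facts. The number $L_*=\sup_iL_i$ is attained, so $L_*<1$. Every $x\in K$ has an \emph{address}, that is, an infinite word with $x\in\phi_w(K)$ for each of its prefixes $w$. The covers of $K$ by the sets $\phi_w(K)$, with $w$ of a fixed length, show that $\dim_HK\le\alpha$. Thus $\alpha\ge1$ if $K$ is connected. If $\psi_{\mathcal F}(\alpha)=1$, then
\begin{equation}\label{eq:nu}
\nu\ge L_w^\alpha(\phi_w)_\#\nu\qquad\text{for every finite word }w.
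\end{equation}

\subsection{Finite systems}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Here $\alpha=s$ and $\psi_{\mathcal F}(s)=1$. Let $L=\min_iL_i$. Given $x\in K$ and $0<r\le1$, let $w$ be the shortest prefix of an address of $x$ with $L_w\le r$. Then $L_w\ge Lr$. The set $\phi_w(K)$ is connected, contains $x$, and has diameter at most $r$. By \eqref{eq:nu},
\[\nu(\CC(x,r))\ge\nu(\phi_w(K))\ge L^sr^s.\]
Thus $M_s(K)\le L^{-s}$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Infinite systems with a skeleton}
For infinite systems the numbers $L_w$ can skip many scales along an address. The skeleton is used at those scales.

\begin{lemma}\label{lem:skeleton}
Let $\Gamma$ be the image of a skeleton. Then $K$ is connected. For each $x\in K$ and $0<r\le1$, there are a word $w$ with $L_w>r/2$ and a point $y\in\Gamma$ such that
\[\phi_w\big(\CC(y,r/(2L_w))\big)\subset\CC(x,r).\]
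\end{lemma}

\begin{proof}
Suppose that $K$ is a union of two disjoint nonempty compact sets. They are a positive distance apart, so there is a word $w$ of maximal length such that $\phi_w(K)$ meets both. Each $\phi_{wi}(K)$ lies in one of the two sets and meets the connected set $\phi_w(\Gamma)$. So they all lie in the same one, which contradicts $\phi_w(K)=\bigcup_i\phi_{wi}(K)$.

For the second claim, let $wi$ be the shortest prefix of an address of $x$ with $L_{wi}\le r/2$, and choose $y\in\Gamma\cap\phi_i(K)$. The connected sets $\phi_{wi}(K)$ and $\phi_w(\CC(y,r/(2L_w)))$ both contain $\phi_w(y)$ and lie within $r/2$ of it. The first contains $x$, so their union lies in $\CC(x,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
By Lemma \ref{lem:skeleton}, $K$ is a continuum. We prove (1) and (2) together, taking $\beta=0$ for (2). Let $\lambda$ be the push-forward of Lebesgue measure by $\gamma$. Since $s\le\alpha$, \eqref{eq:curve} gives $c>0$ with $\lambda(\CC(y,\rho))\ge c\rho^\alpha$ for all $y\in\Gamma$ and $0<\rho\le1$. Define
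\[\mu=\sum_{w\in\N^*}\Phi(L_w)\,(\phi_w)_\#\lambda.\]
In both cases,
\[\mu(K)\le\sum_{n=0}^\infty\frac{\psi_{\mathcal F}(\alpha)^n}{(1+n\log(1/L_*))^\beta}<\infty.\]
Given $x$ and $r$, take $w$ from Lemma \ref{lem:skeleton}. By \eqref{eq:Phi},
\[\mu(\CC(x,r))\ge c\,\Phi(L_w)\Big(\frac r{2L_w}\Big)^\alpha\ge c\,\Phi(r/2)\ge2^{-\alpha-\beta}c\,\Phi(r).\]
Corollary \ref{cor:gauge} now gives (1) and (2).

Under the hypothesis of (3), Lemma \ref{lem:skeleton} and \eqref{eq:nu} give $\nu(\CC(x,r))\ge c(r/2)^\alpha$ for all $x\in K$ and $0<r\le1$. Hence $M_\alpha(K)<\infty$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Infinite systems with the OSC}\label{sec:osc}
Suppose now that $\mathcal F$ is an IIFS of similarities on $X=\overline U$, where $U\subset\R^n$ is a bounded open set for which the OSC holds. Suppose also that $K$ is a continuum and that $\psi_{\mathcal F}(\alpha)=1$. The arguments below work for any norm on $\R^n$ for which the maps are similarities.

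\begin{lemma}\label{lem:osc}
Let $E=\CC(x,r)\subset U$. Then $\phi_w(E)=\CC(\phi_w(x),L_wr)$ for all $w\in\N^*$. Moreover, let $k\in\N$ and let $A\subset\N^k$ be a set of words $v$ with $\phi_v(X)\cap E=\emptyset$. Then the sets $\phi_w(E)$, $w\in A^*$, are pairwise disjoint.
\end{lemma}

\begin{proof}
If $w'\ne w$ has the same length as $w$, then $\phi_{w'}(X)$ misses the open set $\phi_w(U)$. Hence $K\cap\phi_w(U)=\phi_w(K\cap U)$. The continuum $E'=\CC(\phi_w(x),L_wr)$ contains $\phi_w(E)$. A proper subcontinuum of a continuum can be strictly enlarged to a subcontinuum inside any of its neighborhoods \cite[Corollary 5.5]{Nadler}. So if $E'\ne\phi_w(E)$, there is a continuum $Y$ with $\phi_w(E)\subsetneq Y\subset E'\cap\phi_w(U)$. Then $\phi_w^{-1}(Y)$ is a connected subset of $K$ that lies within $r$ of $x$ and strictly contains $E$, which is impossible.

Let $w,w'\in A^*$ be distinct. If neither is a prefix of the other, then $\phi_w(U)\cap\phi_{w'}(U)=\emptyset$. If $w'$ begins with $wv$, where $v\in A$, then $\phi_{w'}(E)\subset\phi_w(\phi_v(X))$, and this set misses $\phi_w(E)$.
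\end{proof}

\begin{proposition}\label{prop:osc}
In the setting of this subsection, $K$ is a $\frac1\alpha$-H\"older curve if and only if both of the following hold.
\begin{enumerate}
\item Some $\frac1\alpha$-H\"older curve in $K$ contains $K\cap\partial U$.
\item There is $c>0$ such that $\nu(\CC(x,r))\ge cr^\alpha$ whenever $0<r\le\diam K$ and $\CC(x,r)\subset U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume (1) and (2), and let $\lambda$ be the measure in \eqref{eq:curve} for the curve in (1). Each set $\CC(x,r/2)$ either lies in $U$ or contains a point $y\in K\cap\partial U$. In the second case $\CC(y,r/2)\subset\CC(x,r)$. So a multiple of $\nu+\lambda$ shows that $M_\alpha(K)<\infty$.

Conversely, let $K$ be a $\frac1\alpha$-H\"older curve. Then (1) holds and $P_\alpha(K)<\infty$. Fix $E=\CC(x,r)$ as in (2). Let $A_k$ be the set of all $v\in\N^k$ with $\phi_v(X)\cap E=\emptyset$, and let $p_k=1-\sum_{v\in A_k}L_v^\alpha$. By Lemma \ref{lem:osc},
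\[P_\alpha(K)\ge\sum_{w\in A_k^*}(L_wr)^\alpha=r^\alpha\sum_{j=0}^\infty(1-p_k)^j,\]
so $p_k\ge r^\alpha/P_\alpha(K)$. On the other hand, $p_k$ is at most the $\nu$-measure of the closed $(L_*^k\diam X)$-neighborhood of $E$. Since $E$ is closed, letting $k\to\infty$ gives $\nu(E)\ge r^\alpha/P_\alpha(K)$.
\end{proof}

\section{Examples of IIFS}\label{sec:examples}

We treat two families of infinite systems. The endpoint fails for the first and holds for the second.

\subsection{An IIFS where the logarithm cannot be removed}
Mauldin and Urba\'nski \cite{MU} observed that the natural measure of an infinite system can give some balls of radius $r$ much less mass than $r^\alpha$. We arrange for this to happen along a line segment.

Fix $\alpha\in(1,2)$. Since $4\cdot2^{-\alpha}>1$, there is $b\in(\frac12,1)$ with
\[3\cdot2^{-\alpha}+(b-\tfrac12)^\alpha\ge1.\]
For $k\ge0$ let
\[b_k=b+(1-b)2^{-k},\qquad\ell_k=b_k-b_{k+1},\qquad N_k=2^{9^k}.\]
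Let $\mathscr J_k$ be the division of $[b_{k+1},b_k]$ into $N_k$ closed intervals of equal length. Let $\mathscr J$ consist of $[0,\frac12]$, $[\frac12,b]$, and the intervals of all the $\mathscr J_k$. These intervals cover $[0,1]$ and have disjoint interiors. For $J=[a,a+l]\in\mathscr J$ define
\[\phi_J(x,y)=(a,a)+l(x,y).\]
The sum $\sigma=\sum_{J\in\mathscr J}\Lip(\phi_J)^\alpha$ satisfies $1-2\cdot2^{-\alpha}\le\sigma<1$. Choose $t\in(0,\frac12]$ with $\sigma+2t^\alpha=1$, and define
\[\tau_\pm(x,y)=(\tfrac12,\tfrac12)\pm t(y,-x).\]

Let $\mathcal F=\{\phi_J\}_{J\in\mathscr J}\cup\{\tau_+,\tau_-\}$, acting on $X=[0,1]^2$. The squares $\phi_J(X)$ lie along the diagonal $\Delta$ from $(0,0)$ to $(1,1)$, and the squares $\tau_\pm(X)$ lie in the other two quarters of $X$. So the OSC holds with $U=(0,1)^2$. Since $\psi_{\mathcal F}(\alpha)=1$, we have $\sdim(\mathcal F)=\alpha$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
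Any set $Y\subset X$ with $Y\subset\bigcup_{\phi\in\mathcal F}\phi(Y)$ lies in $K$, as one sees by iterating the inclusion. In particular $\Delta\subset K$. The diagonal meets each $\phi_J(K)$ and contains $\tau_\pm(0,0)$, so it is a skeleton. The squares $\phi(X)$, $\phi\in\mathcal F$, accumulate only at $(b,b)$, which belongs to $K$. Hence $\overline K\subset\bigcup_{\phi\in\mathcal F}\phi(\overline K)$, and $K$ is compact. By Lemma \ref{lem:skeleton} it is a continuum.

We use the maximum norm. This changes neither the ratios of the maps nor the existence of a surjection satisfying \eqref{eq:mod}, and it makes $\diam K=1$. Let $\beta=1$. We show that condition (3) of Corollary \ref{cor:gauge} fails.

Let $z_k\in\Delta$ be the center of the square $(b_{k+1},b_k)^2$, and let $r_k=\ell_k/4$. Then $E_k=\CC(z_k,r_k)$ lies in this open square. Enumerate $\mathcal F$ as $\{\phi_i\}_{i\in\N}$, and let $A_k$ be the set of indices of the maps other than $\phi_J$, $J\in\mathscr J_k$. For $i\in A_k$ the square $\phi_i(X)$ misses $E_k$. By Lemma \ref{lem:osc}, the sets $\CC(\phi_w(z_k),L_wr_k)$, $w\in A_k^*$, are pairwise disjoint. Moreover,
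\[\sum_{i\in A_k}L_i^\alpha=1-p_k,\qquad\text{where}\quad p_k=N_k^{1-\alpha}\ell_k^\alpha\le\tfrac12.\]

The number $\xi=\sum_iL_i^\alpha\log(1/L_i)$ is finite, because $\sum_iL_i\le2$ and $\alpha>1$. For $n\ge1$, the numbers $L_w^\alpha(1-p_k)^{-n}$ form a probability distribution on $A_k^n$, under which $\log(1/L_w)$ has mean at most $2n\xi$. By Jensen's inequality,
\[\sum_{w\in A_k^n}\Phi(L_wr_k)\ge\frac{r_k^\alpha(1-p_k)^n}{\log(e/r_k)+2n\xi}\ge\frac{\Phi(r_k)}{1+2\xi}\cdot\frac{(1-p_k)^n}{n}.\]
We sum over $n$ and use $\Phi(r_k)\ge r_k^{\alpha+1}\ge r_k^3$ to obtain
\[\sum_{w\in A_k^*}\Phi(L_wr_k)\ge\frac{r_k^3\log(1/p_k)}{1+2\xi}\gtrsim_{\alpha,b}8^{-k}9^k.\]
The right side is unbounded in $k$, which completes the proof.
\end{proof}

\subsection{Continued fraction systems}
Fix $n\ge2$; constants in this subsection may depend on $n$. Let $X\subset\R^n$ be the closed ball with center $e_1/2$ and radius $1/2$, let $A=\N\times\Z^{n-1}$, and let
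\[\phi_b(x)=\frac{x+b}{|x+b|^2},\qquad b\in A,\ x\in X.\]
These maps send $X$ into itself, and a composition of any two is $\frac14$-Lipschitz. Let $J_n$ be their attractor, let $K=\overline{J_n}$, and let $h=\dim_HJ_n$. By \cite[Theorem 1.1, Lemmas 2.3 and 2.6]{CU}, $K$ is a locally connected continuum, $K\setminus J_n$ is countable, $\phi_b(K)\subset K$, and
\begin{equation}\label{eq:touch}
\phi_b(K)\cap\phi_c(K)\ne\emptyset\qquad\text{whenever }|b-c|=1.
\end{equation}
In particular $1\le h\le n$. For $x,y\in X$ we have $|b|/2\le|x+b|\le2|b|$, and
\begin{equation}\label{eq:inv}
|\phi_b(x)|\le\frac2{|b|},\qquad|\phi_b(x)-\phi_c(y)|=\frac{|x+b-y-c|}{|x+b|\,|y+c|}.
\end{equation}

As noted in \cite{CU}, the conformal theory of \cite{MU} applies to this system. The series $\sum_{b\in A}|b|^{-2t}$ converges exactly when $t>n/2$, so the pressure has a zero, that is, the system is regular. By \cite[\S3]{MU} there is therefore an $h$-conformal probability measure $\mu$ on $J_n$. This means that $\mu(\phi_w(Y))=\int_Y\|D\phi_w\|^h\,d\mu$ for Borel sets $Y\subset X$, and that distinct words of equal length give images of $X$ with null intersection. Put $D_w=\sup_X\|D\phi_w\|$. By bounded distortion, for $w\in A^*$, $b\in A$ and $F\subset A$,
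\begin{equation}\label{eq:conf}
D_{wb}\simeq D_w|b|^{-2},\qquad\mu\Big(\bigcup_{c\in F}\phi_{wc}(K)\Big)\simeq D_w^h\sum_{c\in F}|c|^{-2h}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:cf}]
Let $x\in J_n$ and $0<r<1$. Let $wb$ be the shortest prefix of an address of $x$ with $D_{wb}\le r$, and put $\rho=r/D_w$. Then $|b|^{-2}\lesssim\rho<1$. We claim that there is a set $F\subset A$ containing $b$, connected in the nearest neighbor lattice, such that
\[\diam\bigcup_{c\in F}\phi_c(K)\lesssim\rho\qquad\text{and}\qquad\sum_{c\in F}|c|^{-2h}\gtrsim\rho^h.\]

\emph{Case 1.} Suppose that $\rho\le1/|b|$. Let $k=\lceil\rho|b|^2\rceil$, so that $k\simeq\rho|b|^2$ and $k\le2|b|$. Let $F$ be a lattice cube of $k^n$ points with a corner at $b$, extending away from the origin in each coordinate. Then $|c|\simeq|b|$ for $c\in F$. By \eqref{eq:inv} the diameter is $\lesssim k|b|^{-2}\lesssim\rho$. The sum is $\gtrsim k^n|b|^{-2h}\ge(k|b|^{-2})^h\ge\rho^h$.

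\emph{Case 2.} Suppose that $\rho>1/|b|$. Let $F=\{c\in A:|c|\ge1/\rho\}$. This set is connected, since moving in the direction $e_1$ leads within $F$ to the lattice half-space $\{c_1\ge1/\rho\}$. By \eqref{eq:inv} the diameter is at most $4\rho$. There are $\gtrsim\rho^{-n}$ points $c\in F$ with $|c|\lesssim1/\rho$, so the sum is $\gtrsim\rho^{2h-n}\ge\rho^h$. This proves the claim.

By \eqref{eq:touch} and \eqref{eq:conf}, the set $\bigcup_{c\in F}\phi_{wc}(K)$ is connected, contains $x$, has diameter $\lesssim r$, and has measure $\gtrsim r^h$. Replacing $r$ by a fixed small multiple, we get $\mu(\CC(x,r))\gtrsim r^h$ for all $x\in J_n$ and $0<r\le1$.

For an arbitrary $x\in K$, local connectedness shows that $\CC(x,r/2)$ is a neighborhood of $x$ in $K$. It therefore contains a point $y\in J_n$, and $\CC(y,r/2)\subset\CC(x,r)$. Hence $M_h(K)<\infty$, and Theorem \ref{thm:main} applies.
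\end{proof}

\end{document}
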